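\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{statement}{Statement}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\renewcommand{\thesection}{\S\,\arabic{section}}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\nr}[1]{\langle #1\rangle_X}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\begin{center}
\bf CRITERIA FOR COMPLETENESS OF WAVE OPERATORS\\
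IN THE NON-SELFADJOINT KATO MODEL
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} For Kato-smooth perturbations of arbitrary size of a closed operator with real spectrum we give necessary and sufficient conditions for the existence of complete wave operators. The conditions involve only boundary values on the real axis, and the perturbed operator may have infinitely many eigenvalues. For the Schr\"odinger operator on the half-line with a complex potential satisfying $\limsup_{x\to\infty}x\int_x^\infty|V|<3/4$, completeness is shown to be equivalent to boundedness of the scattering function. This equivalence fails when the upper limit equals $3/4$.

\medskip

{\bf Keywords:} wave operators, smooth perturbations, similarity, Schr\"odinger operator

\medskip

{\bf 2020 Mathematics Subject Classification:} 47A40, 47A55, 34L25

\section{Introduction}

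Let $T$ be an operator with real spectrum, and let $V=B^*A$ be a perturbation whose factors are smooth relative to $T$ and $T^*$. Kato \cite{Kato} proved that $L=T+V$ is similar to $T$ if the supremum norm of $Q_0(\la)=A(T-\la)^{-1}B^*$ is less than one. The similarity is given by stationary wave operators.

When $Q_0$ is bounded but not small, local wave operators were constructed in \cite{Moch,KY}. Stepin \cite{St} obtained complete wave operators under three assumptions on $L$:
\begin{itemize}
\item[(i)] the resolvent of $L$ is meromorphic outside $\sigma(T)$;
\item[(ii)] the discrete spectrum of $L$ is finite, and the rest of its spectrum is $\sigma(T)$;
\item[(iii)] $Q_V(\la)=A(L-\la)^{-1}B^*$ is bounded in $\C_\pm$ away from the discrete spectrum.
\end{itemize}
For relatively compact perturbations of a selfadjoint operator with finitely many eigenvalues, Frantz \cite{Fr} constructed regularized wave operators and proved their completeness in the absence of spectral singularities. These are sufficient conditions. Necessary and sufficient ones are known for dissipative operators \cite{Sakh,FF,FN}.

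Here we give necessary and sufficient conditions in Kato's model itself, with no assumption of dissipativity or compactness and with $T$ not necessarily selfadjoint. One consequence is that (i)--(iii) can be replaced by a bound for $(I+Q_0)^{-1}$ on the real axis alone. The continuous subspace is defined through smooth vectors, following Naboko \cite{Nab1,Nab2}. Lemma \ref{param} below is a counterpart of his description of these vectors, but it needs no functional model. For perturbations of selfadjoint operators, similarity was related to boundedness of singular integral operators in \cite{Nab1,KF}, and Theorem \ref{T1}(b) is a condition of that type.

As an application we study $L=-d^2/dx^2+V(x)$ on the half-line with a complex potential. Stepin \cite{St} treated bounded potentials with $\int x|V|\,dx<\infty$ whose Jost function $e(k)$ has no real zeros; see also \cite{Nai,St2}. His proof rests on (iii) and therefore requires $e(0)\ne0$. We show that a zero at $k=0$ is harmless. More generally, we obtain a scalar criterion for completeness for potentials which may decay like $x^{-2}$, and we find the exact size of such potentials up to which it is valid. The exactly solvable inverse square potentials were studied by Derezi\'nski and Richard \cite{DR}.

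\section{Main results}

Let $\cH$ and $\cK$ be separable Hilbert spaces, and let $T$ be a closed densely defined operator in $\cH$ with $\sigma(T)\subset\R$. Put $R_0(\la)=(T-\la)^{-1}$ and $R_0^*(\la)=(T^*-\la)^{-1}$. Let $A$ and $B$ be closed operators from $\cH$ to $\cK$ with $\Dom T\subset\Dom A$ and $\Dom T^*\subset\Dom B$. We regard the $\cK$-valued Hardy classes ${\rm H}_2^\pm$ in $\C_\pm$ as complementary subspaces of $\cL={\rm L}_2(\R;\cK)$, with orthogonal projections $P_\pm$. By the \emph{Kato model} we mean the following assumptions.
\begin{itemize}
\item[(K1)] $AR_0(\cdot)\varphi$ and $BR_0^*(\cdot)\varphi$ belong to ${\rm H}_2^\pm$ for every $\varphi\in\cH$.
\item[(K2)] The closure $Q_0(\la)$ of $AR_0(\la)B^*$ is bounded uniformly in $\la\in\C_\pm$.
\item[(K3)] For some $\tau>0$ the operator $D(\la)=I+Q_0(\la)$ has an inverse bounded uniformly for $|\im\la|\ge\tau$.
\end{itemize}
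Let $b(\la)$ be the closure of $R_0(\la)B^*$. Then
\begin{equation}\label{res}
R_V(\la)=R_0(\la)-b(\la)D(\la)^{-1}AR_0(\la),\qquad|\im\la|\ge\tau,
\end{equation}
is the resolvent of a closed densely defined extension $L$ of $T+B^*A$ (see \cite{Kato} and \cite[Theorem 2.3]{GLMZ}), and $AR_V=D^{-1}AR_0$. If $A$ and $B$ are bounded, then $L=T+B^*A$. In this case (K3) is automatic, because (K1) gives $\|AR_0(\la)\|=O(|\im\la|^{-1/2})$.

The triple $(T^*,B,A)$ also satisfies (K1)--(K3) and produces $L^*$, whose resolvent we denote by $R_V^*(\la)$. Objects attached to this triple carry the subscript $*$.

Call $w\in\cH$ a \emph{smooth vector} if $AR_V(\la)w$ continues to a function of class ${\rm H}_2^\pm$ in each half-plane. Let $\cN$ and $\cN_*$ be the sets of smooth vectors of $L$ and $L^*$. The continuous and singular subspaces of $L$ are
$$
\cH_c=\overline{\cN},\qquad \cH_s=\cN_*^{\perp}.
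$$
Kato's stationary formulas read
\begin{align}
(W_\pm\varphi,w_*)&=(\varphi,w_*)\mp\frac1{2\pi i}\int_\R\big(AR_0(\xi\pm i0)\varphi,\,BR_V^*(\xi\pm i0)w_*\big)\,d\xi,\label{W}\\
(Z_\pm w,\psi)&=(w,\psi)\pm\frac1{2\pi i}\int_\R\big(AR_V(\xi\pm i0)w,\,BR_0^*(\xi\pm i0)\psi\big)\,d\xi,\label{Z}
\end{align}
where $\varphi,\psi\in\cH$, $w\in\cN$ and $w_*\in\cN_*$.

\begin{definition}
\emph{Complete wave operators exist} if $\cH=\cH_c\dotplus\cH_s$ and there are bounded operators $W_\pm,Z_\pm$ which satisfy \eqref{W}, \eqref{Z} and
\begin{equation}\label{compl}
Z_\pm W_\pm=I,\qquad W_\pm Z_\pm=\Pi,
\end{equation}
where $\Pi$ is the projection onto $\cH_c$ parallel to $\cH_s$. They are called \emph{smooth} if, in addition, $\cN$ and $\cN_*$ are closed.
\end{definition}

Thus smoothness means that $A$ and $B$ remain smooth relative to the continuous parts of $L$ and $L^*$, as they do in \cite{Kato,St}.

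The strong limits $D_\pm(\xi)=D(\xi\pm i0)$ exist almost everywhere and define bounded multiplication operators $D_\pm$ in $\cL$. Note that $D_{*\pm}=D_\mp^*$. Define bounded operators $G,G_*:\cH\to\cL$ by
$$
G\varphi=AR_0(\xi+i0)\varphi-AR_0(\xi-i0)\varphi,\qquad
G_*\varphi=BR_0^*(\xi+i0)\varphi-BR_0^*(\xi-i0)\varphi,
$$
and put $J=-(2\pi i)^{-1}(G_*)^*$, $J_*=-(2\pi i)^{-1}G^*$. If $D_\pm$ and $D_\pm^*$ are injective, we can form, on their natural domains, the four operators
\begin{equation}\label{W0}
W^0_\pm=I\pm JP_\pm D_\mp^{-1}G,\qquad W^0_{*\pm}=I\pm J_*P_\pm(D_\pm^*)^{-1}G_*.
\end{equation}

\begin{theorem}\label{T1}
Assume {\rm(K1)--(K3)}.

{\rm(a)} Smooth complete wave operators exist if and only if $D_\pm$ and $D_\pm^*$ are injective and, for some $C$,
\begin{equation}\label{dom}
\|Ju\|\le C\|D_\pm u\|,\qquad\|J_*u\|\le C\|D_\pm^*u\|,\qquad u\in\cL.
\end{equation}

{\rm(b)} Complete wave operators, smooth or not, exist if and only if $D_\pm$ and $D_\pm^*$ are injective and the operators \eqref{W0} are densely defined and bounded.

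In either case $W_\pm$ and $Z_\pm^*$ are the closures of $W^0_\pm$ and $W^0_{*\pm}$. Moreover $R_VW_\pm=W_\pm R_0$ and $Z_\pm R_V=R_0Z_\pm$, so that $L|\cH_c$ is similar to $T$.
\end{theorem}

If $T$ is selfadjoint with spectral family $E(\xi)$, then \eqref{dom} amounts to the pointwise inequalities
$$
\frac{d}{d\xi}BE(\xi)B^*\le C'D_\pm(\xi)^*D_\pm(\xi),\qquad
\frac{d}{d\xi}AE(\xi)A^*\le C'D_\pm(\xi)D_\pm(\xi)^*\qquad\text{a.e.}
$$

\begin{corollary}\label{C1}
Suppose that $D_\pm(\xi)$ are invertible for almost all $\xi\in\R$ and that $\|D_\pm(\xi)^{-1}\|$ is essentially bounded on $\sigma(T)$. Then smooth complete wave operators exist.
\end{corollary}

We show in \ref{S3} that this corollary contains Theorem 1 of \cite{St}, and that it allows eigenvalues to accumulate at every point of an interval.

\begin{theorem}\label{T2}
Assume {\rm(K1)--(K3)} and $T=T^*$. Then $iL$ generates a strongly continuous group. Complete wave operators exist if and only if $\cH=\cH_c\dotplus\cH_s$ and the limits
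\begin{equation}\label{lim}
\slim_{t\to\pm\infty}e^{itL}\Pi e^{-itT},\qquad\slim_{t\to\pm\infty}e^{itT}e^{-itL}\Pi
\end{equation}
exist and satisfy \eqref{compl}. These limits are then $W_\pm$ and $Z_\pm$.

If $D_\pm(\xi)$ are invertible almost everywhere, another equivalent condition is that $e^{itL}|\cN$ and $e^{itL^*}|\cN_*$ be bounded uniformly in $t\in\R$.
\end{theorem}

Now let $T=-d^2/dx^2$ in $\cH={\rm L}_2(\R_+)$ with the Dirichlet condition at zero. Let $V$ be a complex function, locally integrable on $(0,\infty)$, such that
\begin{equation}\label{class}
\int_0^1x|V(x)|\,dx<\infty,\qquad\beta:=\limsup_{x\to\infty}\,x\int_x^\infty|V(t)|\,dt<\infty.
\end{equation}
Let $L=T+V$ be the form sum, with the factorization $A=|V|^{1/2}$, $B^*=V|V|^{-1/2}$. We shall see that (K1)--(K3) hold. Denote by $s(x,k)$ and $e(x,k)$ the solutions of
\begin{equation}\label{eq}
-y''+V(x)y=k^2y
\end{equation}
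with $s(0,k)=0$, $s'(0,k)=1$, and $e(x,k)\sim e^{ikx}$ as $x\to\infty$; the latter is defined for $\im k\ge0$, $k\ne0$. The Jost function is $e(k)=e(0,k)$, and the scattering function is $S(k)=e(-k)/e(k)$.

\begin{theorem}\label{T3}
Let $\beta<3/4$. Complete wave operators exist if and only if
\begin{equation}\label{S}
|e(-k)|\le C|e(k)|\qquad\text{for some $C$ and all }k\in\R\setminus\{0\}.
\end{equation}
In this case $\cH_s$ is the closed linear span of the root vectors of $L$ corresponding to the zeros of $e(k)$ in $\C_+$. The operator $L$ is similar to $T$ if and only if \eqref{S} holds and there are no such zeros.
\end{theorem}

The numbers $e(k)$ and $e(-k)$ never vanish together. So \eqref{S} says that $e$ has no real zeros $k\ne0$ and that $S$ is bounded.

\begin{corollary}\label{C2}
Let $\beta=0$, which holds in particular if $\int_0^\infty x|V|\,dx<\infty$. Complete wave operators exist if and only if $e(k)\ne0$ for real $k\ne0$, and then $\dim\cH_s<\infty$. The operator $L$ is similar to $T$ if and only if $e(k)\ne0$ for $\im k\ge0$, $k\ne0$.
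\end{corollary}

\begin{theorem}\label{T4}
There is a smooth bounded potential with $x^2V(x)\to3/4$ as $x\to\infty$ such that $|e(-k)|=|e(k)|\ne0$ for all real $k\ne0$, but complete wave operators do not exist.
\end{theorem}

\section{Stationary wave operators}\label{S3}

For non-real $\la$ put $r_\la(\xi)=(\xi-\la)^{-1}$, and for $u\in\cL$ let
$$
(\cC u)(\la)=\frac1{2\pi i}\int_\R r_\la(\xi)u(\xi)\,d\xi.
$$
The boundary values of $\cC u$ are $P_+u$ from above and $-P_-u$ from below. In particular $AR_0(\la)\varphi=(\cC G\varphi)(\la)$. Since $D$ is bounded and analytic in $\C_\pm$,
\begin{equation}\label{an}
P_-D_+P_+=0,\qquad P_+D_-P_-=0.
\end{equation}

\begin{lemma}\label{ident}
For non-real $\la$ and $v\in\cK$,
$$
GR_0(\la)=r_\la G,\qquad R_0(\la)J=Jr_\la,\qquad b(\la)v=J(r_\la v),\qquad GJ=D_+-D_-.
$$
\end{lemma}

\begin{proof}
The first identity is obtained by taking the jump across the real axis, in the variable $\mu$, of $AR_0(\mu)R_0(\la)=(\mu-\la)^{-1}(AR_0(\mu)-AR_0(\la))$. The second is adjoint to the same identity for $G_*$. The third follows from
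$$
(b(\la)v,\psi)=\big(v,(\cC G_*\psi)(\bar\la)\big)=-(2\pi i)^{-1}(r_\la v,G_*\psi).
$$
Finally, $AR_0(\mu)b(\la)v=(\mu-\la)^{-1}(D(\mu)-D(\la))v$. Taking the jump gives the last identity on the functions $r_\la v$, whose span is dense in $\cL$.
\end{proof}

For $w\in\cN$ denote by $Z^0_\pm w$ the vector defined by the right-hand side of \eqref{Z}. With the same notation for $L^*$, formula \eqref{W} becomes
\begin{equation}\label{Wd}
(W_\pm\varphi,w_*)=(\varphi,Z^0_{*\pm}w_*).
\end{equation}

\begin{lemma}\label{param}
For either sign, the map $(\varphi,u)\mapsto w=\varphi\pm JP_\pm u$ is a bijection of
$$
\cM_\pm=\{(\varphi,u)\in\cH\times\cL:\ G\varphi=D_\mp u\}
$$
onto $\cN$. For corresponding elements and $|\im\la|\ge\tau$,
\begin{equation}\label{par}
AR_V(\la)w=(\cC u)(\la),\qquad Z^0_\pm w=\varphi,\qquad R_V(\la)w=R_0(\la)\varphi\pm JP_\pm r_\la u.
\end{equation}
\end{lemma}

\begin{proof}
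A vector $w$ is smooth if and only if $AR_0(\la)w=D(\la)(\cC u)(\la)$ in $\C_\pm$ for some $u\in\cL$. By (K3) such a $u$ is unique, and $AR_Vw=\cC u$. In terms of boundary values the equation reads $Gw=D_+P_+u+D_-P_-u$. For arbitrary $w,u$ and $\varphi=w\mp JP_\pm u$, Lemma \ref{ident} gives
$$
G\varphi-D_\mp u=Gw-D_+P_+u-D_-P_-u.
$$
This proves the bijection and the first formula in \eqref{par}.

The right-hand side of \eqref{Z} equals $(w,\psi)\pm(2\pi i)^{-1}(P_\pm u,G_*\psi)=(w\mp JP_\pm u,\psi)$, which is the second formula. For the third, \eqref{res} and Lemma \ref{ident} give
$$
R_V(\la)w=R_0(\la)\varphi+Jr_\la\big(\pm P_\pm u-(\cC u)(\la)\big).
$$
It remains to use the identity $r_\la(\pm P_\pm u-(\cC u)(\la))=\pm P_\pm r_\la u$, which follows from the Cauchy formula in either half-plane.
\end{proof}

\begin{lemma}\label{bi}
If $w\in\cN$ and $w_*\in\cN_*$, then $(Z^0_\pm w,Z^0_{*\pm}w_*)=(w,w_*)$.
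\end{lemma}

\begin{proof}
Take the upper sign. By Lemma \ref{param}, $w=\varphi+JP_+u$ and $w_*=\psi+J_*P_+v$, where $G\varphi=D_-u$ and $G_*\psi=D_+^*v$. Hence
\begin{align*}
2\pi i\,(JP_+u,\psi)&=-(D_+P_+u,v),\\
2\pi i\,(\varphi,J_*P_+v)&=(P_+D_-u,v),\\
2\pi i\,(JP_+u,J_*P_+v)&=(P_+(D_+-D_-)P_+u,v).
\end{align*}
The right-hand sides add up to $\big((P_+D_-P_--P_-D_+P_+)u,v\big)$, which vanishes by \eqref{an}. So $(w,w_*)=(\varphi,\psi)$. For the lower sign the same computation leads to the same expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{param}, $Z^0_\pm$ is injective if and only if $D_\mp$ is. In that case $W^0_\pm$ maps its domain bijectively onto $\cN$, and $Z^0_\pm$ is its inverse. The same holds for $L^*$. We fix a sign and omit it where possible.

Suppose the conditions in (b) hold. Let $W$ and $W_*$ be the closures of $W^0$ and $W^0_*$, and put $Z=(W_*)^*$. Lemma \ref{bi} gives $ZW=I$. Hence $W$ and $W_*$ are bounded below, and their ranges are $\overline\cN$ and $\overline{\cN_*}$. So $WZ$ is a projection with range $\cH_c$ and kernel $\ker Z=\cH_s$. For $w\in\cN$ we have $Zw=ZWZ^0w=Z^0w$, which is \eqref{Z}. In the same way $W^*w_*=Z^0_*w_*$, which is \eqref{Wd}. By Lemma \ref{ident} the set $\cM_\pm$ is invariant under $(R_0(\la),r_\la)$, so the last formula in \eqref{par} gives $R_VW=WR_0$. The same relation for $L^*$ gives $ZR_V=R_0Z$.

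Conversely, suppose complete wave operators exist. Then $Z$ is an isomorphism of $\cH_c$ onto $\cH$ which extends $Z^0$ and has inverse $W$. So $Z^0$ is injective, the domain $Z\cN$ of $W^0$ is dense, and $W^0\subset W$. Likewise $W^*$ is an isomorphism of $\Pi^*\cH=\overline{\cN_*}$ onto $\cH$ with inverse $Z^*$, and by \eqref{Wd} it extends $Z^0_*$. This gives the conditions on $D_\pm^*$ and $W^0_*$, and proves (b).

For (a) we use Douglas's lemma \cite{Dou}: for bounded operators $G$ and $D$, the inclusion $\Ran G\subset\Ran D$, an estimate $\|G^*u\|\le C\|D^*u\|$, and a factorization $G=DX$ with bounded $X$ are equivalent. Thus, given injectivity, \eqref{dom} holds if and only if the four operators \eqref{W0} are defined on all of $\cH$, and then they are bounded. In that case (b) applies, and $\cN=\Ran W$ and $\cN_*=\Ran W_*$ are closed. Conversely, if complete wave operators exist and $\cN,\cN_*$ are closed, then the domains $Z\cN$ and $W^*\cN_*$ equal $\cH$.
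\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The operators $D_\pm$ and $D_\pm^*$ are injective. The functions $G\varphi$ and $G_*\varphi$ vanish outside $\sigma(T)$, so $Ju$ and $J_*u$ depend only on the restriction of $u$ to $\sigma(T)$. This gives \eqref{dom}.
\end{proof}

Let us compare this with \cite{St}, where $A$ and $B$ are bounded and (i)--(iii) hold. The resolvent identity gives $D(\la)^{-1}=I-Q_V(\la)$, so the hypothesis of Corollary \ref{C1} is satisfied. Let $P$ be the Riesz projection of the discrete spectrum. Then $(I-P)\cH\subset\cN$ by \cite[Lemma 1]{St}. If $w\in\cN\cap P\cH$, the function $AR_V(\la)w$ is rational and lies in both Hardy classes, so it vanishes. Then $R_V(\la)w=R_0(\la)w$ has no poles outside $\sigma(T)$, whence $w=0$. Thus $\cN=(I-P)\cH$, and the same holds for $L^*$. Consequently $\Pi=I-P$, and $W_+,Z_+$ are the operators of \cite[Theorem 1]{St}.

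\begin{example}
Let $\Theta$ be any inner function in $\C_+$ which is analytic at infinity and equals $1$ there. Then $\Theta(\la)=1-i\gamma/\la+O(\la^{-2})$ with $\gamma\ge0$. Put
$$
d(\la)=\Theta(\la)\frac{\la+i+i\gamma}{\la+i},\qquad q=\frac{d-1}{2\pi i}\in{\rm L}_1(\R)\cap{\rm L}_\infty(\R).
$$
Let $T$ be multiplication by $\xi$ in ${\rm L}_2(\R)$, and take $\cK=\C$, $A\varphi=\int|q|^{1/2}\varphi\,d\xi$, $B^*1=q|q|^{-1/2}$. Then $D=d$ in $\C_+$ and $D=1$ in $\C_-$. Since $|D_\pm|\ge1$, Corollary \ref{C1} applies. The zeros of $\Theta$ are eigenvalues of $L$, and they may form any bounded Blaschke sequence. The function $\Theta$ may also have a singular factor.
\end{example}

\section{Non-stationary wave operators}

\begin{proof}[Proof of Theorem \ref{T2}]
By (K1), (K3) and the Paley--Wiener theorem, for $\im\la>\tau$ we have
$$
D(\la)^{-1}AR_0(\la)\varphi=i\int_0^\infty e^{i\la t}h(t)\,dt,\qquad\|e^{-\tau t}h\|_{{\rm L}_2}\le C\|\varphi\|.
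$$
Put $U(t)\varphi=e^{-itT}\varphi-i\int_0^te^{-i(t-t')T}B^*h(t')\,dt'$, the integral being understood weakly. Since $B$ is smooth, $U(t)$ is strongly continuous and exponentially bounded. By \eqref{res}, $i\int_0^\infty e^{i\la t}U(t)\,dt=R_V(\la)$. A family with these properties is the semigroup generated by $-iL$ \cite[Theorem 3.1.7]{ABHN}. Negative $t$ are treated in the same way.

Lemma \ref{ident} implies $Ge^{-itT}=e^{-it\xi}G$, so $\cM_\pm$ is invariant under $(e^{-itT},e^{-it\xi})$. By \eqref{par} and uniqueness of the Laplace transform, for $w=\varphi\pm JP_\pm u\in\cN$,
$$
e^{-itL}w=e^{-itT}\varphi\pm JP_\pm e^{-it\xi}u.
$$
In particular $\cN$ is invariant under the group. Since $P_\pm e^{-it\xi}u\to0$ as $t\to\pm\infty$, we obtain
\begin{equation}\label{asym}
\|e^{-itL}w-e^{-itT}Z^0_\pm w\|\to0\qquad(t\to\pm\infty,\ w\in\cN).
\end{equation}
The same is true for $L^*$.

Suppose complete wave operators exist. Then $e^{itL}\Pi=W_\pm e^{itT}Z_\pm$ is uniformly bounded. Hence \eqref{asym} extends to $w\in\cH_c$, with $Z_\pm$ in place of $Z_\pm^0$. This says that the second limit in \eqref{lim} is $Z_\pm$. Taking $w=W_\pm\varphi$ and applying $e^{itL}\Pi$, we find that the first limit is $W_\pm$.

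Conversely, suppose the limits exist and satisfy \eqref{compl}. By \eqref{asym} the second limit extends $Z^0_\pm$, so it satisfies \eqref{Z}. For $w_*\in\cN_*$ we have $\Pi^*e^{-itL^*}w_*=e^{-itL^*}w_*$, and therefore
$$
(e^{itL}\Pi e^{-itT}\varphi,w_*)=(e^{-itT}\varphi,e^{-itL^*}w_*)\to(\varphi,Z^0_{*\pm}w_*).
$$
So the first limit satisfies \eqref{Wd}.

Finally, let $D_\pm(\xi)$ be invertible almost everywhere. Let $\Delta_n$ be the set where both inverses have norm at most $n$, together with the null set where one of them does not exist. The operator $G$ intertwines the spectral projections of $T$ with multiplication by indicator functions. Hence the domains of $W^0_\pm$ contain the dense set $\bigcup_nE(\Delta_n)\cH$, and so do those of $W^0_{*\pm}$. If $\|e^{itL}|\cN\|\le C$ for all $t$, then \eqref{asym} gives
$$
\|W^0_\pm\varphi\|\le C\lim_{t\to\pm\infty}\|e^{-itL}W^0_\pm\varphi\|=C\|\varphi\|.
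$$
The same argument applies to $L^*$, and Theorem \ref{T1}(b) gives completeness. Conversely, completeness implies that $e^{itL}\Pi$ and its adjoint are uniformly bounded, as we saw above.
\end{proof}

\section{Schr\"odinger operator on the half-line}

Assume \eqref{class}. Then $M:=\sup_{x>0}x\int_x^\infty|V|$ is finite. Integration by parts and Hardy's inequality give $\int|V||y|^2\le4M\int|y'|^2$ for $y\in{\rm H}^1_0(\R_+)$. Equivalently, the kernel $|V(x)|^{1/2}\min\{x,t\}|V(t)|^{1/2}$ defines an operator of norm at most $4M$.

For $\im k\ge0$, $k\ne0$ put
$$
m_k(x)=\min\{x,1/|k|\},\qquad\mu(k)=\int_0^\infty m_k|V|\,dx.
$$
The kernel of $R_0(k^2)$ is bounded by $m_k(\min\{x,t\})$. Hence $\|Q_0(k^2)\|\le\min\{4M,\mu(k)\}$, and $\mu(k)\to0$ as $|k|\to\infty$. This gives (K2) and (K3). The same bound holds for $AR_0A^*$ and $BR_0B^*$, which gives (K1) by Kato's criterion \cite[Theorem 5.1]{Kato}.

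We recall some standard facts (see \cite{Nai} and \cite[\S\,6]{St}), whose proofs use only the finiteness of $\mu(k)$. The Jost solution satisfies
\begin{equation}\label{Volt}
e(x,k)=e^{ikx}+\int_x^\infty\frac{\sin k(t-x)}k\,V(t)e(t,k)\,dt.
\end{equation}
Iteration of this equation and of the analogous one for $s$ gives
$$
|e(x,k)e^{-ikx}-1|\le e^{\mu(k)}-1,\qquad|s(x,k)e^{ikx}|\le m_k(x)e^{\mu(k)},
$$
and also
\begin{equation}\label{Jost}
|e(x,k)e^{-ikx}-1|\le e^\eta-1,\quad\Big|\frac{e'(x,k)e^{-ikx}}{ik}-1\Big|\le e^\eta-1,\quad
\eta=\frac1{|k|}\int_x^\infty|V|\le\frac M{|k|x}.
\end{equation}
The function $e(k)$ is the Wronskian $e(x,k)s'(x,k)-e'(x,k)s(x,k)$. It is analytic in $\C_+$, continuous up to $\R\setminus\{0\}$, and tends to $1$ at infinity. In particular its real zeros form a null set. For real $k\ne0$,
\begin{equation}\label{se}
2ik\,s(x,k)=e(-k)e(x,k)-e(k)e(x,-k).
\end{equation}
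The spectrum of $L$ outside $\R_+$ consists of the eigenvalues $k^2$, where $k\in\C_+$ and $e(k)=0$, and their Riesz projections have finite rank. The resolvent $R_V(k^2)$ has the kernel
\begin{equation}\label{Green}
R(x,t;k)=s(\min\{x,t\},k)\,e(\max\{x,t\},k)/e(k).
\end{equation}
By these estimates, $Q_0(k^2)$ and $Q_V(k^2)=I-D(k^2)^{-1}$ are continuous in the Hilbert--Schmidt norm on the set $\{k\ne0:\ \im k\ge0,\ e(k)\ne0\}$. So $D_\pm(\xi)$ are invertible almost everywhere.

For real $k$ with $e(k)\ne0$ and $f\in C_0^\infty(0,\infty)$ put
$$
\psi(x,k)=\frac{k\,s(x,k)}{e(k)},\qquad(\Psi f)(k)=\int_0^\infty\psi(x,k)f(x)\,dx.
$$

\begin{statement}\label{Psi}
For any finite $\beta$, complete wave operators exist if and only if $\Psi$ is bounded from ${\rm L}_2(\R_+)$ to ${\rm L}_2(\R)$. In this case $\cH_s=\ker\Psi$ and \eqref{S} holds.
\end{statement}

\begin{proof}
Let $\hat\varphi(k)=\sqrt{2/\pi}\int_0^\infty\varphi(x)\sin kx\,dx$. Then $G\varphi$ vanishes for $\xi<0$, and
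$$
(G\varphi)(k^2)=i\sqrt{2\pi}\,k^{-1}\hat\varphi(k)\,A\sin kx,\qquad k>0.
$$
Consider those $\varphi$ for which $\hat\varphi$ has compact support in $\{k>0:\ e(k)e(-k)\ne0\}$. They lie in the domains of the operators \eqref{W0}. They form a core for each of them, because a spectral cut-off of $\varphi$ produces the same cut-off of $D_\mp^{-1}G\varphi$.

For $k>0$ we have the Lippmann--Schwinger equation
$$
\psi(\cdot,k)=\sin kx-R_0(k^2+i0)V\psi(\cdot,k).
$$
Indeed, the difference of the two sides solves the free equation and vanishes at zero, and by \eqref{se} it is asymptotic to a multiple of $e^{ikx}$. So it is zero. It follows that $D_+(k^2)^{-1}A\sin kx=A\psi(\cdot,k)$. For $g\in C_0^\infty(0,\infty)$ the definition of $W^0_-$ now gives
\begin{align*}
(W^0_-\varphi,g)&=(\varphi,g)-\frac1{2\pi i}\int_\R\big((D_+^{-1}G\varphi)(\xi),BR_0(\xi-i0)g\big)\,d\xi\\
&=\sqrt{2/\pi}\int_0^\infty\hat\varphi(k)\,(\psi(\cdot,k),g)\,dk.
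\end{align*}
In the same way we treat $W^0_+$, and also $L^*$, which has the potential $\overline V$. Apart from the factor $\sqrt{2/\pi}$, the operators $W^0_\pm$ and $W^0_{*\pm}$ act on $\hat\varphi$ with the kernels
$$
\frac{k\,s(x,k)}{e(\mp k)}\qquad\text{and}\qquad\overline{\Big(\frac{k\,s(x,k)}{e(\pm k)}\Big)},\qquad k>0,
$$
respectively. Since $s$ is even in $k$, all four are bounded if and only if $\Psi$ is. So the first assertion follows from Theorem \ref{T1}(b).

In that case the sine transform of $Z_\pm f$ is $\pm\sqrt{2/\pi}\,(\Psi f)(\pm k)$, so $\cH_s=\ker Z_\pm=\ker\Psi$. The kernels also show that the bounded operators $Z_+W_-$ and $Z_-W_+$ multiply $\hat\varphi$ by $S(k)$ and $S(-k)$. Hence \eqref{S} holds almost everywhere, and by continuity everywhere.
\end{proof}

The constant $3/4$ enters through the next lemma. Write $\nr y=|y(X)|+X|y'(X)|$.

\begin{lemma}\label{low}
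Let $\beta<3/4$. There are $p\in(0,1/2)$ and $C$ such that, for all $X>0$ and all complex $k$ with $|k|X\le2$, every solution of \eqref{eq} satisfies
\begin{equation}\label{back}
|y(x)|\le C(X/x)^p\nr y,\qquad0<x\le X.
\end{equation}
Moreover,
\begin{equation}\label{pert}
\nr{s(\cdot,k)-s(\cdot,0)}\le C|kX|^2\nr{s(\cdot,0)},\qquad\nr{s(\cdot,0)}\le C\nr{s(\cdot,k)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $p\in(0,1/2)$ and $\beta'$ with $\beta<\beta'<p(p+1)$. Choose $x_0$ so that $x\int_x^\infty|V|\le\beta'$ for $x\ge x_0$. The function $h(t)=(t-x)t^{-p}$ vanishes at $t=x$ and increases for $t\ge x$. So for $x\ge x_0$,
\begin{equation}\label{key}
\int_x^\infty h|V|\,dt=\int_x^\infty h'(t)\Big(\int_t^\infty|V|\Big)dt\le\beta'\int_x^\infty\frac{h'(t)}t\,dt=\theta x^{-p},\qquad\theta=\frac{\beta'}{p(p+1)}<1.
\end{equation}

First let $k=0$. By Taylor's formula,
$$
|y(x)|\le\nr y+\int_x^X(t-x)|V(t)||y(t)|\,dt.
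$$
If $X\le x_0$, Gronwall's inequality gives $|y(x)|\le C\nr y$, because $t|V(t)|$ is integrable on $(0,x_0)$. If $X>x_0$, then \eqref{key} gives
$$
\max_{x_0\le x\le X}x^p|y(x)|\le(1-\theta)^{-1}X^p\nr y.
$$
Since $\int_{x_0}^\infty t^{1-p}|V|\,dt<\infty$, Gronwall's inequality then gives $|y(x)|\le CX^p\nr y$ for $x\le x_0$. This proves \eqref{back} for $k=0$.

For general $k$, let $y_1,y_2$ be the solutions with $k=0$ for which $(y_j(X),Xy_j'(X))$ equals $(1,0)$ and $(0,1)$, respectively. Write $y=c_1y_1+c_2y_2$ and $y'=c_1y_1'+c_2y_2'$. Then $c_1'=k^2Xy_2y$ and $c_2'=-k^2Xy_1y$. So the vector $c=(c_1,c_2)$ satisfies
$$
|c'(x)|\le C|k|^2X(X/x)^{2p}|c(x)|.
$$
Since $2p<1$, the coefficient has integral at most $C|kX|^2$ over $(0,X)$. Therefore $|c(x)|$ is comparable to $|c(X)|$ on $(0,X]$, and $|c(X)-c(0)|\le C|kX|^2|c(0)|$. As $c(X)=(y(X),Xy'(X))$, this proves \eqref{back}.

For $y=s(\cdot,k)$ the vector $c(0)=X(-y_2(0),y_1(0))$ does not depend on $k$; here we use that $xy_j'(x)\to0$ as $x\to0$. For $k=0$ the vector $c$ is constant. Hence $c(0)=(s(X,0),Xs'(X,0))$, and \eqref{pert} follows.
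\end{proof}

\begin{statement}\label{bdd}
If $\beta<3/4$ and \eqref{S} holds, then $\Psi$ is bounded.
\end{statement}

\begin{proof}
By \eqref{se}, $2i\psi(x,k)=S(k)e(x,k)-e(x,-k)$, where $S$ is bounded. We split the integral defining $\Psi f$ at $X=1/|k|$.

For $x\ge X$ we use a maximal Fourier inequality, an idea taken from the work of Christ and Kiselev \cite{CK}. By the Carleson--Hunt theorem (see \cite[Chapter 6]{Gr}), the function
$$
f^*(k)=\sup_{0<a<a'}\Big|\int_a^{a'}e^{ikx}f(x)\,dx\Big|
$$
satisfies $\|f^*\|_{{\rm L}_2(\R)}\le C\|f\|$. Substitute \eqref{Volt} and change the order of integration. Since $|e(t,\pm k)|\le e^M$ for $t\ge X$ and $|k|^{-1}\int_X^\infty|V|\le M$, we get
$$
\Big|\int_X^\infty e(x,\pm k)f(x)\,dx\Big|\le(1+Me^M)\big(f^*(k)+f^*(-k)\big).
$$

For $x\le X$, note that $\nr{\psi(\cdot,k)}\le C$ by \eqref{Jost}. So \eqref{back} gives $|\psi(x,k)|\le C(|k|x)^{-p}$, and this part of $\Psi f$ is at most
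$$
C\int_0^1t^{-p}\,|k|^{-1}|f(t/|k|)|\,dt.
$$
By Minkowski's inequality its norm in ${\rm L}_2(\R)$ is at most $C\|f\|\int_0^1t^{-p-1/2}\,dt$, which is finite.
\end{proof}

Statements \ref{Psi} and \ref{bdd} prove the first assertion of Theorem \ref{T3}.

\section{The singular subspace and the threshold}

\begin{lemma}\label{circ}
Let $\beta<3/4$. There are $\varrho\in(1/2,1)$, $c>0$ and a sequence of numbers $X\to\infty$ such that
$$
X|e(k)|\ge c\,\nr{s(\cdot,0)}\qquad\text{for }|k|=\varrho/X,\ \im k\ge0.
$$
\end{lemma}

\begin{proof}
On $\Omega=\{1/2\le|z|\le1,\ \im z\ge0\}$ consider the functions
$$
F_X(z)=\frac{Xe(k)}{\nr{s(\cdot,0)}}=\frac{e(X,k)\,Xs'(X,k)-Xe'(X,k)\,s(X,k)}{\nr{s(\cdot,0)}},\qquad k=\frac zX.
$$
We claim that they are uniformly bounded and equicontinuous. The functions $s(X,k)$ and $Xs'(X,k)$, divided by $\nr{s(\cdot,0)}$, are entire in $z$, and by \eqref{pert} they are uniformly bounded for $|z|\le2$. The functions $e(X,k)$ and $Xe'(X,k)$ are uniformly bounded by \eqref{Jost}. If $V$ is replaced by zero on $(NX,\infty)$, the iteration series for \eqref{Volt} shows that they change by $O(1/N)$, uniformly in $X$ and $z$. After this replacement they are Lipschitz in $z$, with a constant depending only on $M$ and $N$. This proves the claim.

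So $F_X\to F$ uniformly along a sequence $X\to\infty$. By \eqref{se}, \eqref{Jost} and \eqref{pert}, the sum $|F_X(1)|+|F_X(-1)|$ is bounded away from zero. Hence $F\not\equiv0$. The function $F$ is continuous on $\Omega$ and analytic inside, so its interior zeros are countable and its real zeros form a null set. Choose $\varrho$ so that $F$ has no zeros with $|z|=\varrho$.
\end{proof}

\begin{statement}\label{sing}
Let $\beta<3/4$ and assume \eqref{S}. Let $P_j$ be the Riesz projections of the eigenvalues $\la_j\notin\R_+$ of $L$. If $f\in\cH_s$ and $P_jf=0$ for all $j$, then $f=0$.
\end{statement}

\begin{proof}
Take $X$ from Lemma \ref{circ} and put $\kappa=\varrho/X$. Since $e(k)$ has no real zeros, only finitely many $\la_j$ satisfy $|\la_j|>\kappa^2$. For $f,g\in C_0^\infty(0,\infty)$ apply the residue theorem to $(R_V(\la)f,g)$ in the annulus $\kappa^2<|\la|<N$ cut along $\R_+$, and let $N\to\infty$.

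For large $k$ the kernel \eqref{Green} is $O(1/|k|)$, and $-f''+Vf\in{\rm L}_1$. Hence $(R_V(\la)f,g)=-(f,g)/\la+O(|\la|^{-3/2})$. By \eqref{se}, the jump of the kernel across the cut is $2ik\,s(x,k)s(t,k)/(e(k)e(-k))$. We obtain
\begin{multline}\label{expan}
(f,g)=-\frac2\pi\int_\kappa^\infty(\Psi f)(k)(\Psi\bar g)(-k)\,dk+\sum_{|\la_j|>\kappa^2}(P_jf,g)\\
-\frac1{2\pi i}\oint_{|\la|=\kappa^2}(R_V(\la)f,g)\,d\la.
\end{multline}

Fix $g$, and let $X$ be large, $|k|=\kappa$ and $t\in\operatorname{supp}g$. By Lemmas \ref{low} and \ref{circ} and by \eqref{Jost},
$$
|R(x,t;k)|\le C_gX^{1+p}\begin{cases}(X/x)^p,&x\le X,\\ e^{-x\im k},&x>X.\end{cases}
$$
Since $p<1/2$ and $X\le1/\im k$, it follows that $|(R_V(k^2)f,g)|\le C_gX^{1+p}(\im k)^{-1/2}\|f\|$. Put $k=\kappa e^{i\vartheta}$, so that $|d\la|=2\kappa^2d\vartheta$. The function $(\sin\vartheta)^{-1/2}$ is integrable on $(0,\pi)$, so the last term of \eqref{expan} is at most $C_gX^{p-1/2}\|f\|$ in modulus.

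Thus \eqref{expan} and this estimate extend by continuity to all $f\in\cH$. If $f\in\cH_s=\ker\Psi$ and all $P_jf$ vanish, we let $X\to\infty$ and get $(f,g)=0$ for every $g$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T3}]
Assume \eqref{S}, and let $\cH_d$ be the closed span of the subspaces $P_j\cH$. The operator $Z_\pm$ intertwines $L$ with $T$, and $T$ has no eigenvalues. So $\cH_d\subset\ker Z_\pm=\cH_s$.

Suppose $f$ is orthogonal to $\cH_c+\cH_d$. Then $f$ lies in the singular subspace of $L^*$, and $P_j^*f=0$ for all $j$. The potential $\overline V$ also satisfies \eqref{S}, so $f=0$ by Statement \ref{sing}. Hence $\cH_c+\cH_d$ is dense. Applying $I-\Pi$, we get $\cH_d=\cH_s$.

If $e$ has no zeros in $\C_+$, then $\Pi=I$ and $L$ is similar to $T$. Conversely, if $L$ is similar to $T$, it has no eigenvalues and generates a bounded group. By Theorem \ref{T2} complete wave operators exist, and so \eqref{S} holds.
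\end{proof}

For real potentials with finite first moment, the behaviour of scattering data at a threshold resonance is classical; see \cite{Kl}. The following argument needs only $\beta=0$.

\begin{proof}[Proof of Corollary \ref{C2}]
Since $e(k)$ is continuous for $k\ne0$ and tends to $1$ at infinity, it suffices to show that for small $k\ne0$ in the closed upper half-plane $|e(k)|$ is comparable to a positive function of $|k|$.

Let $y=s(\cdot,0)$. We first show that $Xy'(X)/y(X)$ tends to a limit $\nu\in\{0,1\}$, arguing as in Poincar\'e's theorem on recurrences. Put $\zeta=(\zeta_1,\zeta_2)=(y-xy',\,xy')$. We have $\zeta_1'=-xVy$ and $(\zeta_2/x)'=Vy$. Since $X\int_X^\infty|V|\to0$, Gronwall's inequality gives
$$
\zeta(\theta X)=(\zeta_1(X),\theta\zeta_2(X))+o(|\zeta(X)|),\qquad X\to\infty,
$$
uniformly in $1\le\theta\le2$. Let $q=|\zeta_2/\zeta_1|\in[0,\infty]$. For fixed $\delta\in(0,1)$ and large $X$, the inequality $q(X)\ge\delta$ implies $q(2X)\ge\min\{\frac32q(X),1/\delta\}$. Hence $q(2^n)$ tends either to $0$ or to $\infty$, and then so does $q(X)$. These two cases give $\nu=0$ and $\nu=1$.

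Now fix $\delta\in(0,1/2)$ and put $X=\delta/|k|$. At $x=X$ the quantity $\eta$ in \eqref{Jost} tends to zero as $k\to0$. Evaluating the Wronskian at $X$ and using \eqref{pert}, we get
$$
Xe(k)e^{-ikX}=y(X)\big(\nu-ikX+O(\delta^2)+o(1)\big),\qquad k\to0,
$$
uniformly in $\arg k$, where the constant in $O(\delta^2)$ does not depend on $\delta$. Since $\delta\le|\nu-ikX|\le2$, for sufficiently small fixed $\delta$ the modulus $|e(k)|$ is comparable to $|y(X)|/X$. This quantity is positive for large $X$ and depends only on $|k|$.
\end{proof}

\section{Sharpness of the constant 3/4}

We use a complex Darboux transformation to produce a threshold eigenfunction $\chi$ with $\int\chi^2=0$. Such self-orthogonal threshold states were constructed on the whole line by Sokolov, Andrianov and Cannata \cite{SAC}.

\begin{proof}[Proof of Theorem \ref{T4}]
Put
$$
m(x)=x^{-3}-\ln(1+x),\qquad v=(-m')^{-1/2},\qquad\chi=\frac1{v\,(m+i)},\qquad V=\frac{\chi''}\chi,
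$$
and let $\omega=\chi'/\chi$, so that $V=\omega'+\omega^2$. The function $v$ is positive and increasing, with $v\sim x^2/\sqrt3$ at zero and $v\sim x^{1/2}$ at infinity. The function $\chi$ does not vanish for $x>0$. It is analytic at zero, where $\chi=\sqrt3\,x(1+O(x^3))$. At infinity,
$$
\omega=-\frac1{2x}+O\Big(\frac1{x\ln x}\Big),\qquad\omega'=\frac1{2x^2}+O\Big(\frac1{x^2\ln x}\Big).
$$
So $V$ is smooth and bounded, $x^2V(x)\to3/4$, and $\chi=\sqrt3\,s(\cdot,0)$. Since $\chi v=(m+i)^{-1}$, we have $(\chi v)'=\chi^2$, that is,
\begin{equation}\label{wv}
\omega v=\chi-v'.
\end{equation}

For $k>0$ let $z$ be the solution of the Volterra equation
$$
z(x)=1-k^2\int_0^x\frac{dt}{v(t)^2}\int_0^tv(t')^2z(t')\,dt'.
$$
It is real and satisfies $(v^2z')'=-k^2v^2z$. Since $v$ increases, $|z|\le\cosh kx$ and $|z'|\le k\sinh kx$. Put $y=\chi z+vz'$. Using \eqref{wv} we find
\begin{equation}\label{Darb}
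y'-\omega y=-k^2vz,\qquad(vz)'+\omega vz=y.
\end{equation}
Hence $y$ solves \eqref{eq}. Also $y(0)=0$ and $y'(0)=\sqrt3$, so $y=\sqrt3\,s(\cdot,k)$.

By \eqref{Darb} the function $s'-\omega s$ is real. By \eqref{se} and \eqref{Jost} it equals
$$
\tfrac12\big(e(-k)e^{ikx}+e(k)e^{-ikx}\big)+o(1),\qquad x\to\infty.
$$
Therefore $e(-k)=\overline{e(k)}$. These two numbers cannot both vanish, so $|e(-k)|=|e(k)|\ne0$.

Now let $0<k\le1$ and $X=1/k$. Then $|\chi(X)|\le Ck^{1/2}$, $v(X)\le Ck^{-1/2}$ and $|\omega(X)|\le Ck$. The bounds for $z$ and \eqref{Darb} give $\nr y\le Ck^{1/2}$. Evaluating the Wronskian at $X$ and using \eqref{Jost}, we obtain $|e(k)|\le Ck^{3/2}$.

Choose $f\in C_0^\infty(0,\infty)$ with $\int\chi f\,dx\ne0$. Since $s(\cdot,k)\to\chi/\sqrt3$ locally uniformly as $k\to0$, we have $|(\Psi f)(k)|\ge ck^{-1/2}$ for small $k>0$. So $\Psi f\notin{\rm L}_2(\R)$, and by Statement \ref{Psi} complete wave operators do not exist.
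\end{proof}

For $3/4\le\beta<\infty$, condition \eqref{S} thus remains necessary but is not sufficient in general. In that range we have the operator criterion of Statement \ref{Psi}, but no scalar one. By the proof of Statement \ref{bdd}, the criterion consists of \eqref{S} together with boundedness of the part of $\Psi$ where $|k|x\le1$.

\end{document}
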